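\documentclass[11pt,reqno]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Payne's conjecture for buckling eigenvalues of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Payne's conjecture states that the $k$th buckling eigenvalue of a domain is not smaller than its $(k+1)$st Dirichlet eigenvalue. It is known for odd $k$ in the plane. We prove that on every bounded Lipschitz domain, in every dimension $d\geq2$, it holds for all but finitely many $k$, even or odd. Moreover, for large $k$ the shift by one can be replaced by a shift of order $k^{1-1/d}$, and this order is optimal.
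\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\R^d$, $d\geq2$, be a bounded open set. Its Dirichlet and buckling eigenvalues, counted with multiplicity, are
\[
\lambda_k=\min_{\substack{L\subset H_0^1(\Om)\\ \dim L=k}}\ \max_{0\neq \varphi\in L}
\frac{\int_\Om |\nabla \varphi|^2}{\int_\Om |\varphi|^2},
\qquad
\Lambda_k=\min_{\substack{L\subset H_0^2(\Om)\\ \dim L=k}}\ \max_{0\neq u\in L}
\frac{\int_\Om |\Delta u|^2}{\int_\Om |\nabla u|^2}.
\]
\emph{Payne's conjecture} \cite{Payne}, originally posed in the plane, is the inequality
\begin{equation}\label{eq:payne}
\lambda_{k+1}\leq\Lambda_k,\qquad k\geq1.
\end{equation}

The planar case $k=1$ is due to Payne and Friedlander \cite{Payne,Fri04}. Recently, Levitin and Polterovich \cite{LP} used a skew-symmetric form built from $\bar\partial$ to prove \eqref{eq:payne} for all odd $k$ and all bounded open subsets of $\R^2$. Their result reaches an even $k$ only if $\Lambda_k=\Lambda_{k+1}$. For general domains in dimension $d\geq3$, only the case $k=1$ appears to be known, see \cite{LP}. The analogue of \eqref{eq:payne} fails on an interval at every even index \cite{BLPS}. It also fails on some flat and hyperbolic cylinders, and on hemispheres \cite{BL,LP}.

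We remove the restrictions on parity and dimension, at the price of finitely many possible exceptions and a Lipschitz boundary.

\begin{theorem}\label{thm:main}
For each $d\geq2$ there is $a_d>0$ with the following property. For every bounded open set $\Om\subset\R^d$ with Lipschitz boundary there is $k_0=k_0(\Om)$ such that
\begin{equation}\label{eq:main}
\lambda_{k+\lceil a_dk^{1-1/d}\rceil}(\Om)\leq\Lambda_k(\Om),\qquad k\geq k_0.
\end{equation}
In particular, \eqref{eq:payne} fails for at most finitely many $k$. In the plane one can take any $a_2<\frac4\pi-1=0.273\ldots$
\end{theorem}

Theorem~\ref{thm:main} follows from an estimate for the counting functions
\[
N_{\mathrm D}(t):=\#\{j:\lambda_j\leq t\},\qquad N_{\mathrm B}(t):=\#\{j:\Lambda_j\leq t\}.
\]
Put
\[
c_d:=\frac1{(2\pi)^{d-1}}\int_{\{\eta\in\R^{d-1}:\,|\eta|<1\}}\frac{\arccos|\eta|}{\pi}\,\dr\eta,
\qquad\text{so that}\quad c_2=\frac1{\pi^2},\quad c_3=\frac1{16\pi}.
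\]

\begin{theorem}\label{thm:count}
Let $\Om\subset\R^d$, $d\geq2$, be a bounded open set with Lipschitz boundary. Then
\begin{equation}\label{eq:count}
\liminf_{t\to\infty}\frac{N_{\mathrm D}(t)-N_{\mathrm B}(t)}{t^{(d-1)/2}}\geq\vartheta\,c_d\,|\partial\Om|,
\end{equation}
where $\vartheta=1-\frac\pi4$ if $d=2$, and $\vartheta=\frac12$ if $d\geq3$. If the periodic billiard orbits in $\Om$ form a set of measure zero, then \eqref{eq:count} holds with $\vartheta=1$.
\end{theorem}

For a ball, the quotient in \eqref{eq:count} converges to $c_d|\partial\Om|$; this follows from the two-term asymptotics in \cite{BLPS}. Hence the exponents in both theorems, and the constant in the last assertion, cannot be improved.

Theorem~\ref{thm:count} is not obtained by subtracting two-term Weyl laws, which are not available here. For the buckling problem such a law is conjectured in \cite{BLPS}. For the Dirichlet problem, Ivrii's theorem \cite{Ivrii} requires a smooth boundary and periodic orbits of measure zero, while on Lipschitz domains the second term is known for Riesz means \cite{FL}. A similar growing gap between Dirichlet and Neumann eigenvalues is studied in \cite{FG}.

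As in the Dirichlet--Neumann comparisons of Friedlander \cite{Fri91} and Filonov \cite{Fil}, our additional trial functions are solutions of the Helmholtz equation. Plane waves, which suffice there, give the wrong sign in our problem. The new ingredient is to superpose waves running along consecutive chords of a billiard trajectory. On such superpositions the relevant quadratic form reduces to $\int(|\phi'|^2-|\phi|^2)$ on an interval whose length is half the total angle through which the trajectory turns. Thus a trajectory supplies a negative direction once it has turned by more than $2\pi$.

The only danger is that it closes up first. By Fenchel's theorem, this happens only for planar convex polygons. For $d\geq3$ we show that such orbits have measure zero. For $d=2$ we do not know this, but the average turn at a reflection is $2$ radians, and $4\cdot2>2\pi$. It is therefore enough to exclude triangles, which we do by extending a theorem of Rychlik \cite{Rychlik} to Lipschitz curves.

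We stress that we do not prove \eqref{eq:payne} for all $k$. The argument gives no bound for $k_0(\Om)$, and the full conjecture remains open; see Remark~\ref{rem:uniform}.

\section{Proof of the main theorems}

Throughout, $\Om$ is as in Theorem~\ref{thm:count}, $\Gamma:=\partial\Om$, $\nu$ is the outward unit normal, $n:=d-1$, and $t=\kappa^2$. Functions are complex-valued. By a \emph{solution} we mean a function $w$ which is smooth near $\overline\Om$ and satisfies $\Delta w+tw=0$ in $\Om$.

\subsection{The variational argument}

For $f\in H^{1/2}(\Gamma)$ let $\mathcal D[f]$ be the Dirichlet integral of the harmonic extension of $f$ to $\Om$. For a solution $w$ put
\[
\mathcal B_t[w]:=\mathcal D[w|_\Gamma]-\int_\Gamma\partial_\nu w\,\overline w
=\mathcal D[w|_\Gamma]-\int_\Om\left(|\nabla w|^2-t|w|^2\right).
\]
The next lemma is a variant of Friedlander's reformulation of \eqref{eq:payne} in terms of a boundary operator, which is described in \cite[\S1]{LP}.

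\begin{lemma}\label{lem:var}
If $\mathcal B_t$ is negative definite on a space $\mathcal W$ of solutions, then $N_{\mathrm D}(t)\geq N_{\mathrm B}(t)+\dim\mathcal W$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the inverse of the Dirichlet operator $-\Delta$, and let $p(f,g):=\langle f-t\mathcal Gf,g\rangle$ on $L^2(\Om)$. The eigenvalues of $p$ are $1-t/\lambda_j$, so a subspace on which $p\leq0$ has dimension at most $N_{\mathrm D}(t)$.

Let $E$ be the span of the buckling eigenfunctions with eigenvalues at most $t$. For $u\in E$ we have $\mathcal G\Delta u=-u$. Hence, for every solution $w$,
\[
p[\Delta u]=\|\Delta u\|^2-t\|\nabla u\|^2\leq0,\qquad p(\Delta u,w)=\langle\Delta u+tu,w\rangle=0.
\]
The harmonic extension of $w|_\Gamma$ is $w-t\mathcal Gw$, so $\|\nabla w\|^2=\mathcal D[w|_\Gamma]+t^2\langle\mathcal Gw,w\rangle$. This says that $t\,p[w]=\mathcal B_t[w]$. Thus $\mathcal W$ is $p$-negative and $p$-orthogonal to $\Delta E$. The sum $\Delta E+\mathcal W$ is therefore direct, and $p\leq0$ on it.
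\end{proof}

\subsection{Billiard trajectories and total turning}\label{subsec:billiard}

Let
\[
\Sigma:=\{(x,\theta)\in\Gamma\times\Sph^n:\theta\cdot\nu(x)<0\},\qquad
\dr\mu:=|\theta\cdot\nu(x)|\,\dr\theta\,\dr S(x).
\]
For $z=(x,\theta)\in\Sigma$ define the grazing angle $\beta(z)\in(0,\frac\pi2]$ by $\sin\beta=-\theta\cdot\nu(x)$. Write $\theta_x$ for the projection of $\theta$ to $T_x\Gamma$, so that $|\theta_x|=\cos\beta$. The map $z\mapsto(x,\eta)=(x,\theta_x)$ identifies $\Sigma$ with the unit ball bundle of $\Gamma$, and $\dr\mu$ with $\dr S\,\dr\eta$. Consequently
\begin{equation}\label{eq:mean}
\frac1\pi\int_\Sigma\beta\,\dr\mu=(2\pi)^nc_d|\Gamma|.
\end{equation}

Apply the area formula to the projection $\Gamma\to\theta^\perp$. It shows that almost every line parallel to $\theta$ meets $\Gamma$ in finitely many points, at each of which $\Gamma$ is differentiable and transversal to the line. So almost every $z=(x,\theta)$ determines a \emph{chord} $[x,y]$ with direction $\theta$ and interior in $\Om$. The \emph{billiard map} $\Phi$ sends $z$ to the point of $\Sigma$ corresponding to $(y,\theta_y)$. It is invertible and preserves $\mu$, since $\mu$ is the usual measure on oriented lines with each chord counted separately.

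We discard an invariant null set, so that all iterates of $\Phi$ are defined and $\beta<\frac\pi2$. This removes the orbits of period two. With $s:=\sin\beta$ and $s_+:=s\circ\Phi$, we have on the set of chords
\begin{equation}\label{eq:mu}
\dr\mu=s\,s_+\,|y-x|^{-n}\,\dr S(x)\,\dr S(y).
\end{equation}
At a reflection the trajectory turns through the angle $2\beta$.

For a measurable set $Z\subset\Sigma$ let $r(z)\geq1$ be the first return time of $z\in Z$ to $Z$. It is finite almost everywhere. Put
\[
\Theta(z):=\sum_{j=0}^{r(z)-1}\beta(\Phi^jz).
\]
The theorems follow from two statements, proved in \S\S\ref{subsec:calculus}--\ref{subsec:counting} and \S\ref{subsec:convex}, respectively.

\begin{prop}\label{prop:key}
For every measurable $Z\subset\Sigma$,
\[
\liminf_{\kappa\to\infty}\left(\frac{2\pi}{\kappa}\right)^n\left(N_{\mathrm D}(\kappa^2)-N_{\mathrm B}(\kappa^2)\right)
\geq\int_Z\left(\left\lceil\frac\Theta\pi\right\rceil-1\right)\dr\mu.
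\]
\end{prop}

\begin{lemma}\label{lem:null}
\textup{(i)} If $d=2$, the orbits of period three form a $\mu$-null set.

\noindent\textup{(ii)} If $d\geq3$, the periodic orbits which are planar convex polygons form a $\mu$-null set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix $\varepsilon>0$. Let $Z_1$ be a measurable set containing exactly one point of each periodic orbit, and no other points. By Rokhlin's lemma there is a set $Z_2$ of non-periodic points with $\mu(Z_2)<\varepsilon$ which meets almost every non-periodic orbit. Put $Z:=Z_1\cup Z_2$. The sets $\Phi^j\{z\in Z:r(z)>j\}$, $j\geq0$, partition $\Sigma$ up to a null set. Hence $\int_Z\Theta\,\dr\mu=\int_\Sigma\beta\,\dr\mu$, and
\begin{equation}\label{eq:loss}
\int_Z\left(\left\lceil\frac\Theta\pi\right\rceil-1\right)\dr\mu\geq(2\pi)^nc_d|\Gamma|-\mu(Z_1)-\varepsilon.
\end{equation}
If $\mu(Z_1)=0$, this gives \eqref{eq:count} with $\vartheta=1$.

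If $d=2$, almost every periodic orbit has at least four points, by Lemma~\ref{lem:null}(i). So $\mu(Z_1)\leq\frac14\mu(\Sigma)=\frac12|\Gamma|$, and the right-hand side of \eqref{eq:loss} is at least $(1-\frac\pi4)\frac2\pi|\Gamma|-\varepsilon$.

Let $d\geq3$. For $z\in Z_1$, the number $2\Theta(z)$ is the total curvature of a closed polygon. By Fenchel's theorem it is at least $2\pi$, with equality only for planar convex polygons \cite{Milnor}. By Lemma~\ref{lem:null}(ii), $\Theta>\pi$ almost everywhere on $Z_1$, and therefore $\lceil\Theta/\pi\rceil-1\geq\Theta/(2\pi)$ there. On $Z_2$ we use $\lceil\Theta/\pi\rceil-1\geq\Theta/(2\pi)-1$. By \eqref{eq:mean}, the left-hand side of \eqref{eq:loss} is at least $\frac12(2\pi)^nc_d|\Gamma|-\varepsilon$.

In each case we apply Proposition~\ref{prop:key} and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega_d$ be the volume of the unit ball. Lemma~\ref{lem:var} with $\mathcal W=\{0\}$ and Weyl's law give
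\[
\Lambda_k^{d/2}\geq\lambda_k^{d/2}\sim\frac{(2\pi)^dk}{\omega_d|\Om|}.
\]
We apply Theorem~\ref{thm:count} at $t=\Lambda_k$ and use the isoperimetric inequality $|\Gamma|\geq d\,\omega_d^{1/d}|\Om|^{n/d}$. This yields
\[
N_{\mathrm D}(\Lambda_k)\geq k+\left(\vartheta c_d(2\pi)^nd\,\omega_d^{2/d-1}-o(1)\right)k^{n/d}.
\]
For $d=2$ the constant in brackets equals $4\vartheta/\pi=\frac4\pi-1$.
\end{proof}

\subsection{Operators on the boundary}\label{subsec:calculus}

We shall work up to errors which are small in the Hilbert--Schmidt norm. Such errors affect only $o(\kappa^n)$ eigenvalues, and this is why differentiability of $\Gamma$ almost everywhere suffices.

For a family $X=(X_\kappa)$ of operators put
\[
\nn X:=\limsup_{\kappa\to\infty}\left(\frac{2\pi}{\kappa}\right)^{n/2}\|X_\kappa\|_{\mathrm{HS}},
\qquad
\nn X_1:=\limsup_{\kappa\to\infty}\left(\frac{2\pi}{\kappa}\right)^{n}\|X_\kappa\|_{\mathrm{tr}}.
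\]
We write $X\approx Y$ if $\nn{X-Y}=0$, and $X\approx_1Y$ if $\nn{X-Y}_1=0$. A family is \emph{bounded} if its operator norms are bounded. Both relations are preserved under multiplication by bounded families. We have $\nn{XY}_1\leq\nn X\,\nn Y$, and for bounded families $\approx_1$ implies $\approx$.

Cover $\Gamma$, up to a null set, by finitely many disjoint open pieces. We choose them so that each is, after a rigid motion, a Lipschitz graph $\{(u,\phi(u))\}$ with $\Om$ lying above it. Placing the parameter domains disjointly in $\R^n$, we get a bounded open set $U\subset\R^n$ and a parametrisation $\gamma:U\to\Gamma$ with Jacobian $J=(1+|\nabla\phi|^2)^{1/2}$.

We identify $L^2(\Gamma)$ with $L^2(U)\subset L^2(\R^n)$ by $f\mapsto J^{1/2}f\circ\gamma$. We also identify $(\gamma(u),\eta)\in T\Gamma$ with $(u,\xi)$, where $\xi=\dr\gamma(u)^{\mathsf T}\eta$. Then $\dr u\,\dr\xi=\dr S\,\dr\eta$, so $\Sigma$ becomes a bounded subset of $\R^{2n}$ and $\mu$ becomes Lebesgue measure. Functions on $\Sigma$ are extended by zero.

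For $b\in L^2(\R^{2n})$ let $\Op(b)$ be the operator with kernel
\[
\kappa^n\,\check b\left(u,\kappa(u-u')\right),\qquad\check b(u,v):=(2\pi)^{-n}\int b(u,\xi)\er^{\ir v\cdot\xi}\,\dr\xi.
\]
By Plancherel's theorem, $(2\pi/\kappa)^{n/2}\|\Op(b)\|_{\mathrm{HS}}=\|b\|_2$. Let $P(b)$ be the anti-Wick quantisation of $b$ with semiclassical parameter $1/\kappa$. We use the following standard facts, see \cite[Chapters 4 and 13]{Zworski}:
\[
P(b)^*=P(\overline b),\qquad P(b)\geq0\ \text{ if }b\geq0,\qquad\|P(b)\|\leq\|b\|_\infty,\qquad\nn{P(b)}\leq\|b\|_2.
\]
For $b\in C_c^\infty$ one also has $\|P(b)-\Op(b)\|\to0$. Finally, for $b,b'\in L^2\cap L^\infty$,
\begin{equation}\label{eq:calc}
P(b)\approx\Op(b),\qquad P(b)P(b')\approx P(bb'),\qquad\left(\frac{2\pi}\kappa\right)^n\tr P(b)P(b')\to\int bb'.
\end{equation}
Indeed, \eqref{eq:calc} is standard for symbols in $C_c^\infty$, and it extends by density, one symbol at a time, using the bounds above. If $m=m(u)$ is bounded, then $m\Op(b)=\Op(mb)$. Taking adjoints as well, we get $mP(b)\approx P(mb)\approx P(b)m$.

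For $a\in L^2(\Gamma\times\Gamma)$ let $I(a)$ be the operator on $L^2(\Gamma)$ with kernel
\[
(\kappa/2\pi)^{n/2}\,\er^{\ir\kappa|y-x|}\,a(y,x).
\]
Clearly $\nn{I(a)}=\|a\|_2$. Write $\theta=(y-x)/|y-x|$.

\begin{lemma}\label{lem:osc}
If $b\in C_c^\infty(U\times\R^n)$, then $P(b)I(a)\approx I\left(b(y,\theta_y)a\right)$ and $I(a)P(b)\approx I\left(b(x,\theta_x)a\right)$.
\end{lemma}

\begin{proof}
We may replace $P(b)$ by $\Op(b)$. Let $S(u,u'):=|\gamma(u)-\gamma(u')|$, and let $\tilde a$ be the amplitude in coordinates. The kernel of $\Op(b)I(a)$ is $(\kappa/2\pi)^{n/2}\er^{\ir\kappa S(u,u')}$ times
\[
\int\check b(u,v)\,\er^{\ir\kappa\left(S(u-v/\kappa,u')-S(u,u')\right)}\,\tilde a(u-v/\kappa,u')\,\dr v.
\]
The function $S$ is differentiable almost everywhere, and $\check b$ decays rapidly in $v$. By Minkowski's inequality, continuity of translations in $L^2$ and dominated convergence, the integral tends to $b(u,\nabla_uS)\tilde a(u,u')$ in $L^2$. This proves the first relation. The second follows from the same computation for the adjoint, whose phase is $-S$.
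\end{proof}

For $a\in L^2(\Sigma)$ define $K(a):=I(\hat a)$, where
\[
\hat a(y,x):=\er^{-\ir\pi n/4}\,(a\sqrt{ss_+})(z)\,|y-x|^{-n/2}
\]
if $[x,y]$ is the chord of $z\in\Sigma$, and $\hat a(y,x):=0$ if $[x,y]$ is not a chord. By \eqref{eq:mu} and Lemma~\ref{lem:osc}, for $b\in C_c^\infty(U\times\R^n)$,
\begin{equation}\label{eq:K}
\nn{K(a)}=\|a\|_2,\qquad P(b)K(a)\approx K\left((b\circ\Phi)a\right),\qquad K(a)P(b)\approx K(ab).
\end{equation}

\subsection{Solutions running along chords}

Fix $\varepsilon\in(0,1)$ and a measurable set $A\subset\Sigma$ on which $s\geq\varepsilon$ and $s_+\geq\varepsilon$.

\begin{lemma}\label{lem:beams}
For every $a\in L^2(A)$ there is a family $\cE$ of linear maps from $L^2(\R^n)$ to solutions such that
\begin{equation}\label{eq:traces}
\begin{aligned}
\cE|_\Gamma&\approx\Op(as^{-1/2})+K(as_+^{-1/2}),\\
\kappa^{-1}(\nabla\cE)|_\Gamma&\approx\ir\Op(\theta as^{-1/2})+\ir K(\theta as_+^{-1/2}).
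\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The functions $a$ with this property form a subspace of $L^2(A)$. This subspace is closed: if $a_j\to a$, use the family of $a_{j(\kappa)}$, where $j(\kappa)\to\infty$ sufficiently slowly.

For $\rho>0$ let $\Gamma_\rho$ be the set of points $x$ at which $\nu(x)$ exists and
\begin{equation}\label{eq:flat}
|(x'-x)\cdot\nu(x)|\leq\tfrac\varepsilon4|x'-x|\qquad\text{for all }x'\in\Gamma\text{ with }|x'-x|\leq\rho.
\end{equation}
Let $A_\rho$ be the set of chords in $A$ with both ends in $\Gamma_\rho$, topologised by the positions of the ends. These sets exhaust $A$ as $\rho\to0$. By Lindel\"of's theorem, it suffices to find for each $z_0\in A_\rho$ a neighbourhood $A^0\subset A_\rho$ such that the lemma holds for all bounded Borel functions $a$ vanishing outside $A^0$.

\smallskip
\emph{A cut-off beam.} Let $[x_0,y_0]$ be the chord of $z_0$, with direction $\theta_0$. Take $\delta<\min\{\rho/2,|y_0-x_0|/10\}$, and put $O:=\Gamma\cap B(x_0,\delta)$ and $O':=\Gamma\cap B(y_0,\delta)$. By transversality, the points of the line $x_0+\R\theta_0$ just beyond the ends of the chord lie outside $\overline\Om$. So there is $\chi\in C_c^\infty(\R^d)$, equal to $1$ near the chord, such that $\Gamma\cap\supp\chi\subset O\cup O'$ and the compact set
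\[
\Xi:=\overline\Om\cap\supp\chi\cap\supp(1-\chi)
\]
does not meet this line.

Choose $\tau<\min\{\delta,\varepsilon/8\}$ so small that $\chi=1$ on $B(x_0,\tau)$, and that all lines meeting $B(x_0,\tau)$ with direction in $B(\theta_0,\tau)$ stay at a fixed positive distance from $\Xi$. Take $\psi\in C^\infty(\Sph^n)$ supported in $B(\theta_0,\tau)$ and equal to $1$ near $\theta_0$. Put
\[
\Gamma^0:=\{x\in\Gamma_\rho\cap B(x_0,\tau):\theta_0\cdot\nu(x)\leq-\tfrac34\varepsilon\},
\]
and consider the kernel
\[
e(y,x):=\chi(y)\,\one_{\Gamma^0}(x)\left(\frac\kappa{2\pi}\right)^n\int_{\Sph^n}\psi(\omega)\,\er^{\ir\kappa\omega\cdot(y-x)}\,\dr\omega,
\qquad y\in\R^d,\ x\in\Gamma.
\]
For $y$ near $\Xi$ the phase has no stationary point on $\supp\psi$. Hence $(\Delta_y+\kappa^2)e=O(\kappa^{-\infty})$ near $\overline\Om$, together with all $y$-derivatives. Multiply this error by a fixed cut-off function, convolve it with the outgoing fundamental solution, and correct $e$ by the result. This changes $e$ by $O(\kappa^{-\infty})$ in $C^1(\overline\Om)$, and gives the kernel of a map $\cE_0$ from $L^2(\Gamma)$ to solutions.

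\smallskip
\emph{Its traces.} Only $y\in O\cup O'$ contribute. For $y\in O'$, stationary phase shows that the trace is $\approx I(a_0)$, where
\[
a_0(y,x):=\er^{-\ir\pi n/4}\,\one_{O'}(y)\chi(y)\,\one_{\Gamma^0}(x)\,\psi(\theta)\,|y-x|^{-n/2}.
\]
Now let $y\in O$ and $x\in\Gamma^0$. We have $\omega\cdot\nu(x)<-\varepsilon/2$ on $\supp\psi$. By \eqref{eq:flat}, the direction of $y-x$ is therefore at distance at least $\varepsilon/4$ from $\pm\supp\psi$. So
\[
|e(y,x)|\leq C_l\,\kappa^n(1+\kappa|y-x|)^{-l}\qquad\text{for every }l.
\]
Up to an arbitrarily small error in $\nn\cdot$, we may thus restrict to $|y-x|\leq C/\kappa$, with $x$ and $y$ in the same piece of $\Gamma$. Put $y=\gamma(u)$ and $x=\gamma(u-v/\kappa)$. The kernel in coordinates, divided by $\kappa^n$, converges boundedly and in measure to
\[
J(u)\,\one_{\Gamma^0}(\gamma(u))\,(2\pi)^{-n}\int\psi(\omega)\,\er^{\ir\omega\cdot\dr\gamma(u)v}\,\dr\omega.
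\]
The substitution $\xi=\dr\gamma(u)^{\mathsf T}\omega$, for which $\dr\xi=Js\,\dr\omega$, shows that this equals $\check b_0(u,v)$, where $b_0:=\one_{\Gamma^0}\psi/s$. Consequently
\[
\cE_0|_\Gamma\approx\Op(b_0)+I(a_0).
\]
The same argument, with $\ir\omega\psi(\omega)$ in place of $\psi(\omega)$, gives $\kappa^{-1}(\nabla\cE_0)|_\Gamma\approx\ir\Op(\theta b_0)+\ir I(\theta a_0)$.

\smallskip
\emph{Selecting the chords.} Let $A^0$ be a neighbourhood of $z_0$ in $A_\rho$ so small that its chords $[x,y]$ satisfy $x\in\Gamma^0$, $y\in O'$ and $\psi(\theta)=\chi(y)=1$. By \eqref{eq:flat} at $y$, the line containing such a chord meets $O'$ only at $y$.

Let $a$ be a bounded Borel function vanishing outside $A^0$, and put $b:=as^{1/2}$. Choose $b_j\in C_c^\infty(U\times\R^n)$ converging to $b$ in $L^2$ with respect to two measures simultaneously: Lebesgue measure, and the image of $|a_0|^2\,\dr S\,\dr S$ under $(y,x)\mapsto(x,\theta_x)$. By \eqref{eq:calc} and Lemma~\ref{lem:osc}, the trace of $\cE_0P(b_j)$ is
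\[
\approx\Op(b_0b_j)+I\left(b_j(x,\theta_x)a_0\right).
\]
As $j\to\infty$, the first symbol tends in $L^2$ to $as^{-1/2}$, and the amplitude tends in $L^2$ to $b(x,\theta_x)a_0$. The latter vanishes unless $[x,y]$ is a chord in $A^0$, and so it is the amplitude of $K(as_+^{-1/2})$. The gradient is treated in the same way. Thus $\cE:=\cE_0P(b_{j(\kappa)})$ satisfies \eqref{eq:traces} if $j(\kappa)\to\infty$ sufficiently slowly.
\end{proof}

From now on $\cE$ is the family corresponding to $a=\one_A$, and
\[
F:=\cE|_\Gamma,\qquad G:=\kappa^{-1}\partial_\nu\cE,\qquad\Pi:=P(\one_A),\qquad A':=A\cup\Phi A.
\]
The next lemma replaces $K(\one_A)$ by a bounded family which implements the billiard map.

\begin{lemma}\label{lem:V}
There is a bounded family $V$ such that, for all $b\in L^\infty(\Sigma)$,
\begin{gather}
V^*V\approx\Pi,\qquad P(b)V\approx VP\left(\one_A\,b\circ\Phi\right),\label{eq:V}\\
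F\approx P(\one_{A'}s^{-1/2})(\Pi+V),\qquad F^*G\approx_1\ir\,(\Pi V-V^*\Pi).\label{eq:FG}
\end{gather}
\end{lemma}

\begin{proof}
On a chord $[x,y]$ we have $\theta\cdot\nu(x)=-s$ and $\theta\cdot\nu(y)=s_+$. So \eqref{eq:traces} gives
\[
F\approx P(\one_As^{-1/2})+K(\one_As_+^{-1/2}),\qquad G\approx-\ir P(\one_As^{1/2})+\ir K(\one_As_+^{1/2}).
\]
Put $K:=K(\one_A)$, $F_0:=\Pi+K$ and $G_0:=\ir(K-\Pi)$. Let $b_j\in C_c^\infty(U\times\R^n)$ be real and converge to $s^{1/2}$ in $L^2(\Sigma)$. By \eqref{eq:calc} and \eqref{eq:K},
\[
\nn{P(b_j)F-F_0}\to0,\qquad\nn{P(b_j)G_0-G}\to0.
\]
Since $F^*\left(P(b_j)G_0\right)=\left(P(b_j)F\right)^*G_0$, it follows that
\[
F^*G\approx_1F_0^*G_0=\ir(\Pi K-K^*\Pi)+\ir(K^*K-\Pi^2).
\]
By Green's formula $F^*G$ is self-adjoint, and so is $\ir(\Pi K-K^*\Pi)$. Hence $K^*K\approx_1\Pi^2$.

The Powers--St\o rmer inequality \cite{PS} states that $\|X^{1/2}-Y^{1/2}\|_{\mathrm{HS}}^2\leq\|X-Y\|_{\mathrm{tr}}$ for $X,Y\geq0$. It yields $|K|\approx\Pi$. Let $K=W|K|$ be the polar decomposition, and put $V:=W\Pi$. Then $\|V\|\leq1$ and $V\approx K$. This gives the second relation in \eqref{eq:FG}. It also gives $V^*V\approx_1\Pi^2$, and hence $V^*V\approx\Pi$.

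By \eqref{eq:K}, for smooth $b$ we have $P(b)V\approx K(\one_A\,b\circ\Phi)$ and $VP(b)\approx K(\one_Ab)$. As $V$ is bounded, both relations extend by $L^2$ approximation to all $b\in L^\infty(\Sigma)$. The remaining assertions follow.
\end{proof}

It remains to estimate the harmonic part of $\mathcal B_t$.

\begin{lemma}\label{lem:harm}
For every $\delta>0$ there is a self-adjoint family $R$ with $\nn R_1\leq\delta$ such that, for all $g$,
\[
\kappa^{-1}\mathcal D[Fg]\leq\left\langle\left(F^*P(\cos\beta)F+R\right)g,g\right\rangle.
\]
\end{lemma}

\begin{proof}
Let $Qf$ be $\kappa^{-1/2}$ times the gradient of the harmonic extension of $f$, so that $\kappa^{-1}\mathcal D[f]=\|Qf\|^2$. By the trace theorem and interpolation, $\mathcal D[f]\leq C\|f\|_{L^2(\Gamma)}\|f\|_{H^1(\Gamma)}$. Summing over an orthonormal basis, we get
\begin{equation}\label{eq:interp}
\nn{QX}^2\leq C\,\nn X\,\nn{\kappa^{-1}\nabla_\Gamma X}
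\end{equation}
whenever both factors on the right are finite. By \eqref{eq:traces}, they are finite for $X=F$.

Take $b\in C_c^\infty\left(U\times(\R^n\setminus\{0\})\right)$ with $0\leq b\leq1$, supported in a fixed ball and close to $\one_\Sigma$ in $L^2$. Define $T$ by $(Tf)\circ\gamma=\Op(b)(f\circ\gamma)$. Then $T$ is bounded and $T\approx P(b)$. By Lemma~\ref{lem:V}, $F$ is $\approx$ to a bounded family, and $P(\one_\Sigma)F\approx F$. Therefore
\[
\nn{F-TF}\leq C\|b-\one_\Sigma\|_2.
\]
Since $\kappa^{-1}\nabla\Op(b)=\Op(\ir\xi b)+O(\kappa^{-1})$ in operator norm, $\nn{\kappa^{-1}\nabla_\Gamma TF}$ is bounded independently of $b$. So by \eqref{eq:interp} we can make
\[
\nn{(QF)^*QF-(QTF)^*QTF}_1
\]
as small as we wish by the choice of $b$.

We estimate $\mathcal D[Tf]$ by means of an explicit extension. Above each graph use the coordinates $(u,h)\mapsto(u,\phi(u)+h)$. Let $\varrho(u,\xi)$ be smooth, with $\re\varrho>0$ on $\supp b$, and put
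\[
v(\cdot,h):=\zeta(h)\Op\left(b\,\er^{-\kappa h\varrho}\right)(f\circ\gamma),
\]
where $\zeta$ has small support and equals $1$ near $0$. Then $v\in H^1(\Om)$ has trace $Tf$. The horizontal and vertical parts of $\kappa^{-1}\nabla v$ are obtained by applying
\[
\Op\left((\ir\xi+\varrho\nabla\phi)\,b\,\er^{-\kappa h\varrho}\right)\qquad\text{and}\qquad-\Op\left(\varrho\,b\,\er^{-\kappa h\varrho}\right)
\]
to $f\circ\gamma$, up to operators of norm $O(\kappa^{-1}\er^{-c\kappa h})$ with some $c>0$. Integrating in $h$ and using \eqref{eq:calc}, we find that
\[
\kappa^{-1}\mathcal D[Tf]\leq\kappa^{-1}\|\nabla v\|^2\leq\langle Xf,f\rangle+o(1)\|f\|^2,
\]
where $X$ is a bounded self-adjoint family and
\[
X\approx P(b^2m),\qquad m:=\frac{|\ir\xi+\varrho\nabla\phi|^2+|\varrho|^2}{2J\re\varrho}.
\]

Recall that $|\eta|^2=|\xi|^2-J^{-2}(\xi\cdot\nabla\phi)^2$. The non-smooth choice
\[
\varrho=J^{-1}|\eta|-\ir J^{-2}\,\xi\cdot\nabla\phi
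\]
would give $m=|\eta|$, which equals $\cos\beta$ on $\Sigma$. Replacing $\nabla\phi$ by a mollification in this choice, we obtain a smooth $\varrho$ for which $b^2m$ is arbitrarily close to $b^2|\eta|$ in $L^2$. So $\|b^2m-\cos\beta\|_2$ can be made as small as we wish. Finally, since $F$ is $\approx$ to a bounded family,
\[
\nn{F^*\left(X-P(\cos\beta)\right)F}_1\leq C\|b^2m-\cos\beta\|_2.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:V} and~\ref{lem:harm} combine as follows. For every $\delta>0$ there is a self-adjoint family $R$ with $\nn R_1\leq\delta$ such that
\begin{equation}\label{eq:form}
\kappa^{-1}\mathcal B_t[\cE g]\leq\langle(\mathcal H+R)g,g\rangle,
\end{equation}
where
\[
\mathcal H:=(\Pi+V)^*P(\one_{A'}\cot\beta)(\Pi+V)-\ir\,\Pi V+\ir\,V^*\Pi.
\]

\subsection{Counting the negative directions}\label{subsec:counting}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $\beta_j:=\beta\circ\Phi^j$. Fix an integer $M\geq2$. Let $B$ be the set of $z\in Z$ such that $r(z)\leq M$ and $\beta_j(z)\geq1/M$ for $0\leq j<r(z)$. Put $B_j:=\{z\in B:r(z)>j\}$; the sets $\Phi^jB_j$ are pairwise disjoint. We apply the preceding subsection to
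\[
A:=\bigcup_{j\geq0}\Phi^jB_{j+1}.
\]
In other words, we keep the first $r(z)-1$ chords of the trajectory of each $z\in B$, and omit the chord which returns to $Z$.

Let $W_j:=V^jP(\one_{B_j})$. By \eqref{eq:V} and induction on $j$, we have $P(\one_{\Phi^jB_j})W_j\approx W_j$ and
\[
W_i^*P(b)W_j\approx\delta_{ij}\,P\left(\one_{B_j}\,b\circ\Phi^j\right),\qquad b\in L^\infty(\Sigma).
\]
For $0\leq j\leq M-2$ put $Y_j:=V^jP(\one_{B_{j+1}})$. Then
\[
\Pi Y_j\approx Y_j\approx W_jP(\one_{B_{j+1}}),\qquad VY_j=W_{j+1}.
\]
Define $Y(g_0,\dots,g_{M-2}):=\sum_jY_jg_j$. The last two displays give $Y^*\mathcal HY\approx P(H)$, where the symbol $H(z)$ is the Hermitian tridiagonal matrix with entries
\[
H_{jj}=\one_{B_{j+1}}\left(\cot\beta_j+\cot\beta_{j+1}\right),\qquad H_{j+1,j}=\one_{B_{j+2}}\left(\cot\beta_{j+1}-\ir\right).
\]

We claim that for $z\in B$ the matrix $H(z)$ has exactly $\lceil\Theta(z)/\pi\rceil-1$ negative eigenvalues. Write $r=r(z)$. Since $|\cot\beta-\ir|=1/\sin\beta$, conjugation by a diagonal unitary matrix turns $H(z)$ into the real matrix of the quadratic form
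\begin{equation}\label{eq:jacobi}
\sum_{j=0}^{r-1}\frac{(x_{j-1}^2+x_j^2)\cos\beta_j-2x_{j-1}x_j}{\sin\beta_j},\qquad x_{-1}=x_{r-1}=0.
\end{equation}
The $j$th summand equals $\int_0^{\beta_j}(f'^2-f^2)$, where $f''+f=0$, $f(0)=x_{j-1}$ and $f(\beta_j)=x_j$. Place these intervals end to end. Then \eqref{eq:jacobi} becomes the restriction of the form $\int_0^\Theta(f'^2-f^2)$ on $H_0^1(0,\Theta)$ to the piecewise solutions of $f''+f=0$. The functions vanishing at all junction points form a complement which is orthogonal with respect to this form. The form is positive on that complement, because every $\beta_j<\pi$. So \eqref{eq:jacobi} has the same negative index as the whole form, namely $\#\{l\geq1:l\pi<\Theta\}$. This proves the claim.

By \eqref{eq:calc},
\[
(2\pi/\kappa)^n\tr P(H)^l\to\int_B\tr H^l\,\dr\mu\qquad\text{for every }l\geq2.
\]
Since $P(H)$ is a bounded self-adjoint family, the Weierstrass theorem extends this from powers to continuous functions vanishing near $0$. Fix $\sigma>0$, and let $n_\sigma(z)$ be the number of eigenvalues of $H(z)$ below $-2\sigma$. Then $P(H)$ has at least
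\[
(\kappa/2\pi)^n\left(\int_Bn_\sigma\,\dr\mu-o(1)\right)
\]
eigenvalues below $-2\sigma$. The operator $Y^*\mathcal HY-P(H)$ has $o(\kappa^n)$ eigenvalues above $\sigma$. The operator $Y^*RY$ has at most $C_M\sigma^{-1}\delta\kappa^n$ such eigenvalues for large $\kappa$.

By the min--max principle, $Y^*(\mathcal H+R)Y$ is negative definite on a subspace whose dimension is at least the first of these three numbers minus the other two. By \eqref{eq:form}, $\cE Y$ maps this subspace injectively onto a $\mathcal B_t$-negative space of solutions. Lemma~\ref{lem:var} now gives
\[
\liminf_{\kappa\to\infty}\left(\frac{2\pi}\kappa\right)^n\left(N_{\mathrm D}(\kappa^2)-N_{\mathrm B}(\kappa^2)\right)\geq\int_Bn_\sigma\,\dr\mu-C'_M\frac\delta\sigma.
\]
Let $\delta\to0$, then $\sigma\to0$, and then $M\to\infty$, using monotone convergence.
\end{proof}

\subsection{Convex periodic orbits}\label{subsec:convex}

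For smooth curves, Lemma~\ref{lem:null}(i) is due to Rychlik \cite{Rychlik}; see also \cite{Stojanov,Wojt}. The identity \eqref{eq:rychlik} below comes from those proofs. What we add is that periodicity itself forces enough regularity to derive it.

Call a map \emph{countably Lipschitz} if its domain is a countable union of measurable sets on each of which the map is Lipschitz. Such maps are closed under composition. They can be differentiated along these sets at almost every point; this is the approximate derivative.

The map $(x,y)\mapsto(x,(y-x)/|y-x|)$ is locally Lipschitz off the diagonal. By transversality, its differential is invertible at every chord. Hence, by \cite[Lemma 3.2.2]{Federer}, the end point of a chord is a countably Lipschitz function of $(x,\theta)\in\Sigma$. By \eqref{eq:mu}, a set of chords is $\mu$-null if and only if it is null in $\Gamma\times\Gamma$.

\begin{proof}[Proof of Lemma~\ref{lem:null}\textup{(i)}]
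Parametrise $\Gamma$ by arc length, with $\Om$ on the left and unit tangent $\tau$. We may assume that the parametrisation is differentiable at every reflection point. Let a triangular orbit have vertices $x_j=x(\sigma_j)$, $j=0,1,2$, sides $\ell_{ij}$, perimeter $L$, and $s_j=\sin\beta_j$. The reflection law says that $\partial L/\partial\sigma_j=0$.

Fix $\sigma_0$, and let $\sigma_1$ range over the values giving a triangular orbit. Then $x_2$ is the end of the chord leaving $x_0$ in the mirror image of the direction of $x_1-x_0$. So $\sigma_2$ is a countably Lipschitz function of $\sigma_1$. The same is then true of $\nu(\sigma_1)$, which bisects the angle at $x_1$. Thus $\tau$ has an approximate derivative $-\varkappa(\sigma_1)\nu(\sigma_1)$ at almost every such $\sigma_1$. The number $\varkappa(\sigma_1)$ does not depend on $\sigma_0$, by the uniqueness of approximate derivatives.

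Differentiating the reflection laws at $x_0$ and at $x_1$ with respect to $\sigma_1$, we obtain
\[
\frac{s_0s_1}{\ell_{01}}+\frac{s_0s_2}{\ell_{02}}\,\sigma_2'=0,
\qquad
s_1^2\left(\frac1{\ell_{01}}+\frac1{\ell_{12}}\right)-2\varkappa(\sigma_1)s_1+\frac{s_1s_2}{\ell_{12}}\,\sigma_2'=0.
\]
Eliminating $\sigma_2'$ gives
\[
2\varkappa(\sigma_1)=s_1\,\frac{\ell_{01}+\ell_{12}-\ell_{02}}{\ell_{01}\ell_{12}}.
\]
The angle of the triangle at $x_1$ is $\pi-2\beta_1$, so the cosine rule gives $(\ell_{01}+\ell_{12})^2-\ell_{02}^2=4\ell_{01}\ell_{12}s_1^2$. Therefore
\begin{equation}\label{eq:rychlik}
\varkappa(\sigma_1)\,L=2\sin^3\beta_1.
\end{equation}

By Fubini's theorem and the invariance of $\mu$, this identity holds at every vertex of almost every triangular orbit. Suppose that these orbits have positive measure. Then for some $\sigma_0$ we have $\varkappa(\sigma_0)L=2\sin^3\beta_0$ on a set of $\sigma_1$ of positive measure. Along this set $L$ has derivative zero, by the reflection laws. But $\beta_0\in(0,\frac\pi2)$ has non-zero derivative, by transversality at $x_1$. This is a contradiction.
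\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}\textup{(ii)}]
Let $\ell(x)$ be the normal line to $\Gamma$ at $x$, regarded as a line in projective space. For a point $c$ of that space put $\Gamma_c:=\{x\in\Gamma:c\in\ell(x)\}$. We use the following observation:
\begin{equation}\label{eq:N}
\text{if $\mathcal Q$ is a $2$-plane or a smooth quadric surface, then $\{x\in\Gamma:\ell(x)\subset\mathcal Q\}$ is null.}
\end{equation}
For $d>3$ this holds for reasons of dimension. For $d=3$ it holds because $\Gamma$ and $\mathcal Q$ have the same tangent plane at almost every point of $\Gamma\cap\mathcal Q$.

Suppose that the planar convex orbits of some period $r\geq3$ have positive measure, and let $\mathcal S\subset\Gamma\times\Gamma$ be the set of their chords. The normals along a planar orbit lie in its plane, so $\ell(x)$ meets $\ell(y)$ for $(x,y)\in\mathcal S$. Let $\mathcal S^y:=\{x:(x,y)\in\mathcal S\}$. Since $\int_\Gamma|\mathcal S^y|^3\,\dr S(y)>0$, Fubini's theorem provides three distinct normal lines and a set $\mathcal Y\subset\Gamma$ of positive measure with the following property: for each $y\in\mathcal Y$, we have $|\mathcal S^y|>0$, and $\ell(y)$ meets all three lines.

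If the three lines were pairwise skew, their common transversals would lie on a smooth quadric surface, or there would be at most one of them. This is impossible by \eqref{eq:N}. So two of the lines meet at a point $c$. A line meeting both of them passes through $c$ or lies in their plane. Hence almost every $y\in\mathcal Y$ belongs to $\Gamma_c$.

Next, if $x\in\Gamma_c$, $y\notin\Gamma_c$, and $\ell(x)$ meets $\ell(y)$, then $\ell(x)$ lies in the plane spanned by $c$ and $\ell(y)$. By \eqref{eq:N}, such pairs form a null set. Using the invariance of $\mu$, we conclude that the convex orbits with \emph{all} vertices $x_0,\dots,x_{r-1}$ in $\Gamma_c$ have positive measure.

For such an orbit, all angle bisectors pass through $c$. Hence $c$ is a finite point, the centre of an inscribed circle. If $p$ is its radius, then $p=|x_j-c|\cos\beta_j$ for all $j$. The exterior angles add up to $2\pi$, so
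\begin{equation}\label{eq:closing}
\sum_{j=0}^{r-1}\arccos\frac p{|x_j-c|}=\pi.
\end{equation}
Fix $x_0$ so that the initial directions $\theta$ of these orbits form a set of positive measure. On $\Gamma_c$ the normal is $\pm(x-c)/|x-c|$, so by induction each $x_j$ is a countably Lipschitz function of $\theta$. Its differential takes values in $T_{x_j}\Gamma$, and therefore $|x_j-c|$ has differential zero. Differentiating \eqref{eq:closing}, we get
\[
\dr p\,\sum_j\left(|x_j-c|^2-p^2\right)^{-1/2}=0.
\]
However, $p=|x_0-c|\cos\beta_0$ has non-zero differential with respect to $\theta$. This contradiction completes the proof.
\end{proof}

\begin{remark}\label{rem:uniform}
A threshold independent of the domain would already settle the conjecture for Lipschitz sets. Indeed, if $\Lambda_k(\Om)<\lambda_{k+1}(\Om)$, then the union of $m$ disjoint copies of $\Om$ violates \eqref{eq:payne} at the index $mk$, for every $m$. Our threshold depends on the rates in several applications of dominated convergence, and we have no such uniformity. For a given planar Lipschitz domain, what is left open by \cite{LP} and Theorem~\ref{thm:main} together is a finite set of even indices.
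\end{remark}

\begin{remark}
The role of Fenchel's theorem is consistent with the counterexamples on the interval and the hemisphere \cite{BLPS,BL}. On an interval the only billiard orbit turns by exactly $2\pi$. On a hemisphere every orbit closes after two reflections, having turned by $4\beta\leq2\pi$. In both cases the integrand in Proposition~\ref{prop:key} would vanish identically.
\end{remark}

\begin{remark}
Suppose that $\Gamma$ is smooth and that periodic orbits have measure zero. Then Ivrii's theorem \cite{Ivrii} and Theorem~\ref{thm:count} give
\[
N_{\mathrm B}(t)\leq\frac{\omega_d|\Om|}{(2\pi)^d}\,t^{d/2}-\left(\frac{\omega_{d-1}}{4(2\pi)^{d-1}}+c_d\right)|\partial\Om|\,t^{(d-1)/2}+o\left(t^{(d-1)/2}\right).
\]
For such domains, this is the upper bound in the two-term formula conjectured in \cite{BLPS}.
\end{remark}

\end{document}
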